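\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{On gluing log canonical pairs in the complex analytic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Specan}{Specan}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We establish Koll\'ar's gluing theory for complex analytic spaces. A log canonical pair with an involution on the normalization of a reduced part of its boundary, preserving the different, comes from a semi-log canonical pair exactly when each point is identified with finitely many others. No compactness or projectivity is assumed, and real coefficients are allowed. The proof rests on a quotient theorem that needs neither of Koll\'ar's hereditary conditions. As applications, we describe relatively canonically polarized semi-log canonical pairs by their normalizations, and we construct global semi-log canonical modifications.
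\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

A semi-log canonical pair is usually studied through its normalization. This is a log canonical pair, and the information lost in passing to it is an involution on the normalized conductor. For algebraic varieties, Koll\'ar determined when the process can be reversed (see \cite[Chapters 5 and 9]{kollar}). His theory is used in the construction of moduli of stable pairs, in the reduction of abundance to the normal case in \cite{hacon-xu}, and in the construction of semi-log canonical modifications in \cite{odaka-xu} and \cite{fujino-hashizume}.

Most of the minimal model theory is now available for projective morphisms of complex analytic spaces (see \cite{fujino-mmp}, \cite{fujino-cone}, and \cite{fujino-finiteness}). In \cite{fujino-finiteness}, Fujino reduced semi-log canonical abundance in this setting to abundance for projective varieties, a proof of which has since appeared in \cite{openai}. Analytic semi-log canonical pairs are also studied in \cite{landi} and \cite{das}. Fujino starts from a given non-normal space and uses the admissible sections of \cite{fujino-abundance}. In the introduction of \cite{fujino-finiteness}, he leaves open whether Koll\'ar's theory is valid for analytic spaces. We show that it is.

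A \emph{gluing datum} $(\bar X,\bar D+\bar\Delta,\tau)$ is a log canonical pair together with an involution $\tau$ of the normalization of the reduced divisor $\bar D$. The involution preserves the different and is generically free (see Definition \ref{def-datum}). It generates an equivalence relation on $\bar X$, whose classes we call \emph{$\tau$-classes}.

\begin{thm}[{Gluing theorem, cf.~\cite[Chapter 5]{kollar}}]\label{thm-gluing}
Let $(\bar X,\bar D+\bar\Delta,\tau)$ be a gluing datum, where $\bar X$ is a normal complex analytic space and $\bar\Delta$ is an $\mathbb R$-divisor. The following are equivalent.
\begin{itemize}
\item[(i)] It is the normalization of a semi-log canonical pair $(X,\Delta)$.
\item[(ii)] Every $\tau$-class is finite.
\item[(iii)] In every log canonical center of codimension at least two, the points with finite $\tau$-class form a non-meagre subset.
\end{itemize}
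In this case $(X,\Delta)$ is unique. The space $X$ is the topological quotient of $\bar X$, and $\mathcal O_X$ is the sheaf of holomorphic functions on $\bar X$ that are constant on $\tau$-classes.
\end{thm}

No base space is given in Theorem \ref{thm-gluing}, so the relative minimal model program cannot be used to produce invariant functions. They come from the following general result.

\begin{thm}[{Quotient theorem, cf.~\cite[Theorem 9.21]{kollar}}]\label{thm-quotient}
Let $X$ be a reduced complex analytic space with closed analytic subsets
\[
\emptyset=X_{\le -1}\subset X_{\le 0}\subset\dots\subset X_{\le d}=X .
\]
Put $X_k:=X_{\le k}\setminus X_{\le k-1}$. Let $\sigma_1,\sigma_2\colon P\to X$ be finite morphisms from a reduced space, and consider the equivalence relation generated by $\sigma_1(p)\sim\sigma_2(p)$. Assume the following for every $k$.
\begin{itemize}
\item[(a)] $X_{\le k}$ is seminormal, and $X_k$ is normal of pure dimension $k$.
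\item[(b)] $\sigma_1^{-1}(X_k)=\sigma_2^{-1}(X_k)$, and this set has pure dimension $k$.
\item[(c)] In every connected component of $X_k$, the points with finite class form a non-meagre subset.
\end{itemize}
Then the topological quotient $Q$, with the sheaf of invariant holomorphic functions, is a reduced complex analytic space, and $X\to Q$ is finite.
\end{thm}

Koll\'ar's algebraic theorem assumes \emph{hereditary} normality and seminormality: the conditions in (a) must persist under repeated normalization and passage to the boundary. Theorem \ref{thm-quotient} imposes them only on $X$.

When the log canonical divisor is relatively ample, the finiteness condition is automatic.

\begin{thm}[{Canonically polarized pairs, cf.~\cite[Theorem 5.13]{kollar}}]\label{thm-polarized}
Let $Y$ be a complex analytic space. Normalization gives a bijection between the isomorphism classes over $Y$ of
\begin{itemize}
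\item[(1)] semi-log canonical pairs $(X,\Delta)$, proper over $Y$, with $K_X+\Delta$ relatively ample, and
\item[(2)] gluing data $(\bar X,\bar D+\bar\Delta,\tau)$, proper over $Y$, with $\tau$ an involution over $Y$ and $K_{\bar X}+\bar D+\bar\Delta$ relatively ample.
\end{itemize}
\end{thm}

This gives the following application. It holds on all of $X$, without shrinking.

\begin{thm}[{Semi-log canonical modifications, cf.~\cite{odaka-xu}, \cite{fujino-hashizume}}]\label{thm-modification}
Let $X$ be a demi-normal complex analytic space. Let $\Delta$ be a boundary $\mathbb R$-divisor with no component in $\Sing X$, such that $K_X+\Delta$ is $\mathbb R$-Cartier. Then there is a proper bimeromorphic morphism $g\colon X'\to X$ such that
\begin{itemize}
\item[(i)] $(X',\Delta')$ is semi-log canonical, where $\Delta'$ is the sum of $g^{-1}_*\Delta$ and all $g$-exceptional prime divisors,
\item[(ii)] $K_{X'}+\Delta'$ is relatively ample over $X$, and
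\item[(iii)] $g$ is an isomorphism over the semi-log canonical locus of $(X,\Delta)$.
\end{itemize}
\end{thm}

\begin{rem}[Earlier ideas]
Stratifying by log canonical centers, and using traces on the normalized strata, are ideas of Koll\'ar. Constructing an analytic quotient from local invariant functions goes back to Cartan \cite{cartan}, and a stratified criterion of this kind appears in \cite{baily-borel}. The new points here are the direct construction of invariant functions in Section \ref{sec3}, and Lemma \ref{lem-strata}, which compares the stratifications by applying inversion of adjunction to one analytic branch at a time. We use \cite{fujino-finiteness} to descend the log canonical divisor and to prove finiteness in Theorem \ref{thm-polarized}. The deduction of Theorem \ref{thm-modification} follows the plan of \cite{odaka-xu}.
\end{rem}

\begin{rem}
The largest problem remaining in this theory is the termination of arbitrary sequences of flips (see \cite{hashizume} for projective klt pairs with big boundary). We were not able to settle it, and the results of this paper do not bear on it.
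\end{rem}

Section \ref{sec2} fixes the terminology and states the results that we quote. Section \ref{sec3} proves Theorem \ref{thm-quotient}, using only the theory of finite holomorphic maps. Theorems \ref{thm-gluing} and \ref{thm-polarized} are proved in Section \ref{sec4}, and Theorem \ref{thm-modification} in Section \ref{sec5}. Section \ref{sec6} comments on the finiteness condition.

Complex analytic spaces are Hausdorff and second-countable, finite morphisms are proper, and divisors are locally finite sums. Analytic subsets carry their reduced structure. The empty set has every pure dimension. We use \cite{grauert-remmert} and \cite{bs} for analytic geometry, and \cite[Section 2]{fujino-finiteness} for singularities of pairs.

\section{Preliminaries}\label{sec2}

\begin{defn}[Seminormal spaces]\label{def-seminormal}
A reduced space $V$ is \emph{seminormal} if every continuous function with analytic graph, on any open subset of $V$, is holomorphic.

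We use this as follows. Let $\mu\colon V'\to V$ be finite and surjective, and let $f$ be a function on a seminormal space $V$ such that $f\circ\mu$ is holomorphic. Then $f$ is continuous, and its graph is the image of the graph of $f\circ\mu$ under a finite map. Hence $f$ is holomorphic.
\end{defn}

\begin{defn}[Semi-log canonical pairs]\label{def-slc}
A reduced equidimensional space $X$ is \emph{demi-normal} if it is $S_2$ and normal crossing in codimension one. Let $\Delta$ be an effective $\mathbb R$-divisor with no component in $\Sing X$. We say that $K_X+\Delta$ is \emph{$\mathbb R$-Cartier} if, locally, $\Delta$ is a convex combination of $\mathbb Q$-divisors $\Delta_j$ such that $\omega_X^{[m]}(m\Delta_j)$ is invertible for some $m>0$.

Let $\nu\colon\bar X\to X$ be the normalization, $\bar D$ the conductor divisor, and $\bar\Delta$ the strict transform of $\Delta$. The pair $(X,\Delta)$ is \emph{semi-log canonical} if $K_X+\Delta$ is $\mathbb R$-Cartier and $(\bar X,\bar D+\bar\Delta)$ is log canonical.
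\end{defn}

For a proper morphism to $Y$, an $\mathbb R$-Cartier divisor is called \emph{relatively ample} if, locally over $Y$, it is a positive combination of relatively ample line bundles. The morphism is then projective locally over $Y$.

\begin{defn}[Gluing data]\label{def-datum}
Let $(\bar X,\bar D+\bar\Delta)$ be a log canonical pair. Here $\bar X$ is equidimensional and possibly disconnected, $\bar D$ is reduced, and $\bar\Delta\ge0$. Let $D^\nu$ be the normalization of $\bar D$, with its finite morphism $n\colon D^\nu\to\bar X$. The Poincar\'e residue defines the different $\Theta\ge0$, with
\[
K_{D^\nu}+\Theta=n^*(K_{\bar X}+\bar D+\bar\Delta).
\]
A \emph{gluing datum} is such a pair together with a holomorphic involution $\tau$ of $D^\nu$ such that $\tau^*\Theta=\Theta$ and the fixed locus of $\tau$ is nowhere dense. The \emph{$\tau$-classes} are the classes of the equivalence relation generated by $n(y)\sim n(\tau(y))$.
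\end{defn}

\begin{rem}\label{rem-normalization}
In Definition \ref{def-slc}, exchanging the two branches of $X$ along the double locus defines an involution $\tau$ of $D^\nu$ (see the proof of \cite[Lemma 2.29]{fujino-finiteness}).

Consider a normal crossing point $\{xy=0\}$ outside $\Supp\Delta$. A function on $\bar X$ descends to $X$ there if and only if its pull-back to $D^\nu$ is $\tau$-invariant. For even $m$, a section of $\omega_{\bar X}^{m}(m\bar D)$ descends to $\omega_X^m$ if and only if its residue is $\tau$-invariant. The second fact, applied to a local generator of $\omega_X^{[m]}(m\Delta_j)$ for each $j$, gives $\tau^*\Theta=\Theta$. Thus a semi-log canonical pair determines a gluing datum, which we call its \emph{normalization}.
\end{rem}

Let $(V,B)$ be an equidimensional log canonical pair. Its \emph{strata} are the irreducible components of $V$ and the log canonical centers. We write $V_{\le k}$ for the union of the strata of dimension at most $k$, and put $V_k:=V_{\le k}\setminus V_{\le k-1}$. A log resolution shows that $V_{\le k}$ is a closed analytic subset whose formation commutes with restriction to open subsets.

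\begin{lem}\label{lem-centers}
The space $V_{\le k}$ is seminormal, and $V_k$ is normal of pure dimension $k$.
\end{lem}

\begin{proof}
By \cite{fujino-cone}, an intersection of log canonical centers is a union of log canonical centers, and the minimal center through a point is normal at that point. This gives the assertion on $V_k$.

For seminormality we may assume $k<\dim V$ and work locally. The proof of \cite[Lemma 4.2]{fujino-finiteness}, applied to the identity of $V$, gives a simple normal crossing divisor $T$ on a resolution and a proper surjection $p\colon T\to V_{\le k}$ with $p_*\mathcal O_T=\mathcal O_{V_{\le k}}$. If $f$ is continuous with analytic graph on $V_{\le k}$, then so is $f\circ p$. As $T$ is seminormal, $f\circ p$ is holomorphic. Hence $f$ is holomorphic.
\end{proof}

We quote three further results.

\begin{thm}[{\cite[Theorem 6.3]{fujino-finiteness}}]\label{thm-inversion}
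Let $V$ be normal, let $S$ be a reduced divisor, and let $B\ge0$ have no common component with $S$. Assume that $K_V+S+B$ is $\mathbb R$-Cartier. Then $(V,S+B)$ is log canonical near $S$ if and only if the normalization of $S$, with its different, is log canonical.
\end{thm}

\begin{thm}[{\cite[Definition 2.25 and Lemma 4.10]{fujino-finiteness}}]\label{thm-admissible}
Let $(V,B)$ be an equidimensional dlt pair with rational boundary. Let $p\colon V\to Y$ be projective, with $K_V+B$ $p$-semiample, and let $y\in Y$. Then there are a neighborhood $U$ of $y$ and an integer $m>0$ such that $\mathcal O_V(m(K_V+B))$ is generated on $p^{-1}(U)$ by sections $s$ with the following property. If $S$ and $S'$ are components of $\lfloor B\rfloor$, equipped with their differents, and $g\colon S\dashrightarrow S'$ is a crepant bimeromorphic map over $Y$, then $g^*(s|_{S'})=s|_S$.
\end{thm}

The finiteness of relative log pluricanonical representations enters our argument through Theorem \ref{thm-admissible}.

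\begin{thm}[{\cite[Theorem 1.8]{fujino-finiteness}}]\label{thm-dlt}
Let $V$ be normal, and let $B$ be a boundary $\mathbb R$-divisor with $K_V+B$ $\mathbb R$-Cartier. Locally on $V$, there is a projective bimeromorphic morphism $f\colon Z\to V$ from a normal space with the following property. Let $B_Z$ be the sum of $f^{-1}_*B$ and all $f$-exceptional prime divisors. Then $(Z,B_Z)$ is dlt and
\[
K_Z+B_Z=f^*(K_V+B)-G,
\]
where $G$ is effective and $f$-exceptional, and $-G$ is $f$-semiample.
\end{thm}

\section{Quotients by finite equivalence relations}\label{sec3}

In this section we prove Theorem \ref{thm-quotient}.

Let $\sigma_1,\sigma_2\colon P\to X$ be finite morphisms of reduced spaces. A subset of $X$ is \emph{saturated} if it is a union of classes of the equivalence relation they generate. If $F$ is finite and saturated, then $P_F:=\sigma_1^{-1}(F)=\sigma_2^{-1}(F)$ is finite. A holomorphic germ $f$ along $F$ is \emph{invariant} if $f\circ\sigma_1=f\circ\sigma_2$ near $P_F$.

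We first reduce the existence of a quotient to a statement about germs.

\begin{lem}\label{lem-criterion}
Assume that every class $c$ is finite, and is the common zero set of finitely many invariant germs along $c$. Then the topological quotient $Q$, with the sheaf of invariant holomorphic functions, is a reduced complex analytic space, and $q\colon X\to Q$ is finite.
\end{lem}

\begin{proof}
Fix a class $c$. The given germs define a finite morphism $\varphi\colon U_0\to T_0$ from a neighborhood of $c$ to a ball around $0\in\mathbb C^b$, with $\varphi^{-1}(0)=c$. As the ball $T\subset T_0$ shrinks, the sets $U=\varphi^{-1}(T)$ form a fundamental system of neighborhoods of $c$. By properness, the sets $\sigma_i^{-1}(U)$ form a fundamental system of neighborhoods of $P_c$, for $i=1,2$.

For small $T$, both $\sigma_1^{-1}(U)$ and $\sigma_2^{-1}(U)$ therefore lie in the set where $\varphi\circ\sigma_1$ and $\varphi\circ\sigma_2$ are defined and equal. It follows that
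\[
\sigma_1^{-1}(U)=\sigma_2^{-1}(U)=:P_U .
\]
So every class has a fundamental system of saturated open neighborhoods. Hence $Q$ is Hausdorff, and $q$ is closed with finite fibers. In particular, $q$ is proper and $Q$ is second-countable.

Consider the coherent $\mathcal O_T$-algebra
\[
\mathcal A:=\Ker\bigl(\sigma_1^*-\sigma_2^*\colon\varphi_*\mathcal O_U\to(\varphi\circ\sigma_1)_*\mathcal O_{P_U}\bigr).
\]
The morphism $U\to\Specan\mathcal A$ is finite and surjective. For $t\in T$, the stalk $\mathcal A_t$ is a finite algebra over a henselian local ring, so it is a product of local rings. Its idempotents are the characteristic functions of the saturated subsets of $\varphi^{-1}(t)$. Thus the points of $\Specan\mathcal A$ over $t$ are the classes in $\varphi^{-1}(t)$, and the local ring at a class is its ring of invariant germs. This identifies $q(U)$ with $\Specan\mathcal A$ as a ringed space.
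\end{proof}

On a normal space, invariant germs are supplied by symmetric functions.

\begin{lem}\label{lem-normal}
Let $\gamma_1,\gamma_2\colon\Gamma\to N$ be finite morphisms of normal spaces of pure dimension $k$. Let $R\subset N\times N$ be the equivalence relation they generate. Assume that, in every connected component of $N$, the points with finite class form a non-meagre subset.
\begin{itemize}
\item[(1)] $R$ is a closed analytic subset of pure dimension $k$, and both projections $R\to N$ are finite. In particular, all classes are finite.
\item[(2)] Let $F\subset N$ be finite and saturated, and let $h$ be a holomorphic germ along $F$. There is a monic polynomial $\chi_h(z,T)$ in $T$, of locally constant degree $e(z)$, whose degree and coefficients are invariant holomorphic germs along $F$. For $z$ near $F$, its roots are exactly the values of $h$ on the class of $z$.
\end{itemize}
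\end{lem}

\begin{proof}
Let $R_1\subset N\times N$ be the union of the diagonal, the image of $\Gamma$, and the transpose of that image. Let $R_{m+1}$ be the image of $R_m\times_NR_1$ in $N\times N$. Each $R_m$ is a closed analytic subset with finite projections, and $R$ is their increasing union.

A finite morphism from a space of pure dimension $k$ to $N$ is open, because $N$ is normal. Openness is preserved by base change and composition. Conversely, a space with a finite open morphism to $N$ has pure dimension $k$. By induction, every $R_m$ has pure dimension $k$.

Let $C$ be a connected component of $N$, and let $e_m$ be the degree of $\pr_1\colon R_m\to N$ over $C$. Outside a nowhere dense analytic subset of $C$, the fibers have exactly $e_m$ points. By assumption, some point of $C$ with finite class avoids all of these countably many subsets. So $e_m$ is bounded, and hence eventually constant. Every irreducible component of $R_m$ over $C$ contributes positively to $e_m$. Therefore the sequence $R_m$ stabilizes over $C$. Since $R$ is symmetric, this proves (1).

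Let $e(z)$ be the degree of $\pr_1\colon R\to N$ over the component containing $z$. Call $z$ \emph{general} if it lies outside a nowhere dense analytic subset off which $\pr_1$ is an unramified covering. Then its class has $e(z)$ elements. Pairs of general points are dense in $R$ by (1), so $e$ is constant on classes.

Since $\pr_1$ is proper and $F$ is saturated, the class of $z$ lies in any prescribed neighborhood of $F$ once $z$ is close enough to $F$. For general $z$ near $F$, put
\[
\chi_h(z,T):=\prod_{z'\sim z}\bigl(T-h(z')\bigr).
\]
The coefficients are holomorphic and locally bounded, so they extend by normality. They take equal values at equivalent general points. By density, they do so at all equivalent points near $F$. Finally, $\pr_1$ is proper and open, so the class of any point $z$ is the limit of the classes of general points tending to $z$. This gives the assertion on the roots.
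\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quotient}]
We verify the hypothesis of Lemma \ref{lem-criterion}.
\setcounter{step}{0}

\begin{step}\label{step-setup}
Fix $k$. By (b), the sets $X_k$ and $X_{\le k}$ are saturated. Put $P_k:=\sigma_1^{-1}(X_k)$. Let $N$ be the normalization of the closure of $X_k$, and let $\Gamma$ be the normalization of the closure of $P_k$. Both have pure dimension $k$. By (a), the finite morphism $\mu\colon N\to X_{\le k}$ is an isomorphism over $X_k$.

Each $\sigma_i$ sends a dense open subset of $\Gamma$ into $X_k$, so it lifts to a finite morphism $\gamma_i\colon\Gamma\to N$. The map $\mu$ sends equivalent points to equivalent points, and it identifies the classes in $\mu^{-1}(X_k)$ with those in $X_k$. By (c), Lemma \ref{lem-normal} applies to $N$. Since $k$ was arbitrary, all classes in $X$ are finite.
\end{step}

\begin{step}
Fix a class $c$. It lies in $X_l$ for a single $l$. We prove the following statement by induction on $k\ge l$.
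\begin{itemize}
\item[$(*_k)$] There are finitely many invariant germs on $X_{\le k}$ along $c$ whose common zero set is $c$.
\end{itemize}
With the notation of Step \ref{step-setup}, the set $F:=\mu^{-1}(c)$ is finite and saturated. Put
\[
B:=F \quad\text{if } k=l,\qquad B:=\mu^{-1}(X_{\le k-1})\quad\text{if } k>l .
\]
This is a saturated closed analytic subset of $N$. Choose germs $h_1,\dots,h_a$ along $F$ with common zero set $B$. Let $u_1,\dots,u_b$ be the non-leading coefficients of $\chi_{h_1},\dots,\chi_{h_a}$. They all vanish at $z$ if and only if every $h_i$ vanishes on the class of $z$. So they are invariant germs with common zero set $B$.

If $k=l$, then $\mu$ is an isomorphism over a neighborhood of $c$ in $X_{\le l}$. This proves $(*_l)$.
\end{step}

\begin{step}
Let $k>l$. If $F$ is empty, then $X_{\le k}=X_{\le k-1}$ near $c$, and there is nothing to prove. Otherwise, we patch germs as follows.

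Let $f$ be an invariant germ on $X_{\le k-1}$ along $c$, and let $u$ be an invariant germ on $N$ along $F$. Suppose that $u=f\circ\mu$ on $B$. Since $\mu$ is bijective over $X_k$, these germs define a single function $[f,u]$ on $X_{\le k}$ near $c$. Its pull-back by the finite surjection
\[
X_{\le k-1}\sqcup N\to X_{\le k}
\]
is holomorphic. By seminormality, $[f,u]$ is holomorphic. It is invariant: on $\sigma_1^{-1}(X_{\le k-1})$ this follows from the invariance of $f$, and on $P_k$ from that of $u$.

In particular, the germs $[0,u_1],\dots,[0,u_b]$ are invariant, and their common zero set is $X_{\le k-1}$.
\end{step}

\begin{step}
We show that every invariant germ $f$ on $X_{\le k-1}$ along $c$ extends to an invariant germ on $X_{\le k}$. Extend $f\circ\mu|_B$ arbitrarily to a holomorphic germ $h$ on $N$ along $F$. Let $u(z)$ be the arithmetic mean of the $e(z)$ roots of $\chi_h(z,T)$, counted with multiplicity. By Lemma \ref{lem-normal}, $u$ is an invariant holomorphic germ.

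Let $z\in B$ be close to $F$. Its whole class lies in $B$ and is close to $F$. So each link of a chain joining two points of this class lies in the region where the invariance of $f$ holds. Hence $h$ is constant on the class of $z$, and $u(z)=f(\mu(z))$. Thus $[f,u]$ is the required extension.

Now extend the germs given by $(*_{k-1})$, and add $[0,u_1],\dots,[0,u_b]$ to the list. The common zero set is $c$. This proves $(*_k)$.
\end{step}

By $(*_d)$ and Lemma \ref{lem-criterion}, the theorem follows.
\end{proof}

\section{Gluing of log canonical pairs}\label{sec4}

In this section we prove Theorems \ref{thm-gluing} and \ref{thm-polarized}. We fix a gluing datum $(\bar X,\bar D+\bar\Delta,\tau)$ of dimension $d$. The pair $(D^\nu,\Theta)$ is log canonical by Theorem \ref{thm-inversion}, so both $\bar X$ and $D^\nu$ are stratified as in Lemma \ref{lem-centers}.

\begin{lem}\label{lem-strata}
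We have $n^{-1}(\bar X_{\le k})=(D^\nu)_{\le k}$ for every $k$.
\end{lem}

\begin{proof}
For $k\ge d-1$, both sides equal $D^\nu$. Let $k\le d-2$, let $y\in D^\nu$, and put $x:=n(y)$. By a \emph{center at $x$} we mean an irreducible component of the germ at $x$ of a log canonical center of $(\bar X,\bar D+\bar\Delta)$. Centers at $y$ are defined in the same way for $(D^\nu,\Theta)$. There are finitely many of each.

Let $Z$ be an analytic germ at $x$ of dimension at most $d-2$. We claim that the following are equivalent.
\begin{itemize}
\item[(A)] No center at $x$ is contained in $Z$.
\item[(B)] No center at $y$ is contained in $n^{-1}(Z)$.
\end{itemize}
By prime avoidance in $\mathcal O_{\bar X,x}$, there is a germ $h$ vanishing on $Z$ with the following property. It vanishes identically on a center at $x$ only if that center lies in $Z$, and $n^*h$ vanishes identically on a center at $y$ only if that center lies in $n^{-1}(Z)$. In particular, $h$ vanishes on no branch of $\bar D$. Computing on log resolutions, we see that (A) holds if and only if
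\[
(\bar X,\bar D+\bar\Delta+\varepsilon\ddiv h)
\]
is log canonical near $x$ for small $\varepsilon>0$. Likewise, (B) holds if and only if
\[
(D^\nu,\Theta+\varepsilon\ddiv n^*h)
\]
is log canonical near $y$ for small $\varepsilon>0$.

Let $S$ be the branch of $\bar D$ at $x$ determined by $y$. On a small neighborhood $U$ of $x$ it is a reduced divisor. Its normalization is a neighborhood of $y$, which shrinks to $y$ as $U$ shrinks to $x$. Apply Theorem \ref{thm-inversion} to $S\subset U$, placing the other branches of $\bar D$ in the remaining boundary. This proves the claim.

Suppose that $x\in\bar X_{\le k}$, and take $Z=\bar X_{\le k}$. Then (A) fails, so some center at $y$ lies in $n^{-1}(Z)$. It has dimension at most $k$, because $n$ is finite. Conversely, suppose that $W$ is a center at $y$ of dimension at most $k$, and take $Z=n(W)$. Then (B) fails, so some center at $x$ has dimension at most $k$.
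\end{proof}

The next two lemmas are used to descend the log canonical divisor.

\begin{lem}\label{lem-rational}
Let $\bar\pi\colon\bar X\to Y$ be proper. Assume that $\tau$ is an involution over $Y$ and that $K_{\bar X}+\bar D+\bar\Delta$ is relatively ample. Then, locally over $Y$, the divisor $\bar\Delta$ is a convex combination of $\mathbb Q$-divisors $\bar\Delta_j$ such that $(\bar X,\bar D+\bar\Delta_j,\tau)$ is a gluing datum and $K_{\bar X}+\bar D+\bar\Delta_j$ is $\mathbb Q$-Cartier and relatively ample.
\end{lem}

\begin{proof}
We work near a fiber of $\bar\pi$, which is compact. There we can write $\bar\Delta=\sum_{i=1}^ra_iE_i$ with $a_i>0$. Let $\mathcal L\subset\mathbb R^r$ be the smallest rational affine subspace containing $a=(a_i)$. A rational affine function that vanishes at $a$ vanishes on $\mathcal L$. For $b\in\mathcal L$, put $\bar\Delta(b):=\sum b_iE_i$.

Being $\mathbb R$-Cartier at a point is a rational affine condition on the coefficients. Hence, after shrinking $Y$, the divisor $K_{\bar X}+\bar D+\bar\Delta(b)$ is $\mathbb R$-Cartier for all $b\in\mathcal L$, and is $\mathbb Q$-Cartier for rational $b$. The coefficients of its different $\Theta(b)$ are rational affine functions of $b$. Since $\tau^*\Theta(b)-\Theta(b)$ vanishes at $a$, it vanishes on $\mathcal L$.

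Log canonicity near the fiber is expressed, on a log resolution, by finitely many rational affine inequalities. Those that are equalities at $a$ are equalities on $\mathcal L$. So all of them hold near $a$ in $\mathcal L$. Effectivity and ampleness on the fiber also hold near $a$. We take the rational vertices of a small simplex in $\mathcal L$ containing $a$, and shrink $Y$ once more.
\end{proof}

\begin{lem}\label{lem-sections}
In Lemma \ref{lem-rational}, assume that $\bar\Delta$ is rational. Then, locally over $Y$, there is an even $m>0$ such that $\mathcal O_{\bar X}(m(K_{\bar X}+\bar D+\bar\Delta))$ is generated by finitely many sections whose residues on $D^\nu$ are $\tau$-invariant.
\end{lem}

\begin{proof}
After shrinking $Y$, take a crepant dlt blow-up $(V,B)\to(\bar X,\bar D+\bar\Delta)$ that is projective over $Y$ (see \cite[Theorems 1.21 and 1.27]{fujino-mmp}). The strict transform of a component of $\bar D$ is a normal component of $\lfloor B\rfloor$. With its different, it maps crepantly and bimeromorphically to the corresponding component of $(D^\nu,\Theta)$. Since $\tau^*\Theta=\Theta$, the involution $\tau$ induces crepant bimeromorphic maps over $Y$ among these strict transforms.

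The sections given by Theorem \ref{thm-admissible} are pulled back from $\bar X$, and their residues are $\tau$-invariant. By properness, finitely many of them generate near a given fiber. Squaring them makes $m$ even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gluing}]
If (i) holds, then every $\tau$-class lies in a fiber of the normalization. So (i) implies (ii), and (ii) clearly implies (iii). We assume (iii).
\setcounter{step}{0}

\begin{step}
We apply Theorem \ref{thm-quotient} to the filtration $\bar X_{\le k}$, with
\[
P=D^\nu,\qquad \sigma_1=n,\qquad \sigma_2=n\circ\tau .
\]
Condition (a) is Lemma \ref{lem-centers}. By Lemma \ref{lem-strata}, we have $n^{-1}(\bar X_k)=(D^\nu)_k$. This set has pure dimension $k$, and it is preserved by the automorphism $\tau$ of $(D^\nu,\Theta)$. This gives (b).

For $k\le d-2$, a connected component of $\bar X_k$ is a dense Zariski open subset of a log canonical center, so (c) follows from (iii). The map $n$ is injective over the normal space $\bar X_{d-1}$, so the classes there have at most two elements. The classes in $\bar X_d$ are single points.

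We obtain a finite morphism $\nu\colon\bar X\to X$ whose fibers are the $\tau$-classes, and
\begin{equation}\label{eq-functions}
\mathcal O_X=\{f\in\nu_*\mathcal O_{\bar X}\mid \tau^*n^*f=n^*f\}.
\end{equation}
\end{step}

\begin{step}
We show that $X$ is demi-normal. Let $X^\circ\subset X$ be the complement of the image of
\[
\bar X_{\le d-2}\cup\Sing\bar X\cup\Sing\bar D\cup(\bar D\cap\Supp\bar\Delta)\cup n(\{y\mid\tau(y)=y\}).
\]
Then $X\setminus X^\circ$ is a closed analytic subset of codimension at least two. By \eqref{eq-functions}, $\nu$ is an isomorphism outside $\bar D$. Over a point of $X^\circ\cap\nu(\bar D)$ there are two smooth germs, and \eqref{eq-functions} identifies them along smooth divisors. So $X$ is normal crossing there. Hence $\nu$ is the normalization, its conductor divisor is $\bar D$, and its involution is $\tau$.

Let $f$ be a holomorphic function defined on an open subset of $X$ outside an analytic subset of codimension at least two. Its pull-back extends on $\bar X$ by normality. The extension satisfies the equation in \eqref{eq-functions} by continuity. So $f$ extends on $X$. This extension property is equivalent to $S_2$ (see \cite[Chapter II, \S3]{bs}).

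We put $\Delta:=\nu_*\bar\Delta$. It has no component in $\Sing X$.
\end{step}

\begin{step}
We show that $K_X+\Delta$ is $\mathbb R$-Cartier near a point $x\in X$. We may now use $X$ itself as a base. The morphism $\nu$ is finite, so $K_{\bar X}+\bar D+\bar\Delta$ is relatively ample, and $\tau$ is an involution over $X$. The space $X$ does not depend on $\bar\Delta$. By Lemma \ref{lem-rational}, we may therefore assume that $\bar\Delta$ is rational.

Let $s$ be a general linear combination of the sections in Lemma \ref{lem-sections}. It is nonzero at each point of the finite set $\nu^{-1}(x)$. After shrinking $X$, it vanishes nowhere. Its residue is $\tau$-invariant. By Remark \ref{rem-normalization}, $s$ descends to a generator of $\omega_X^{[m]}(m\Delta)$ on $X^\circ$. Since $X$ is $S_2$, we get $\omega_X^{[m]}(m\Delta)\simeq\mathcal O_X$. Thus $(X,\Delta)$ is semi-log canonical, and (i) holds.
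\end{step}

\begin{step}
Let $\nu'\colon\bar X\to X'$ be the normalization of another semi-log canonical pair with the same gluing datum. By \eqref{eq-functions}, $\nu'$ factors through a finite morphism $X\to X'$. By Remark \ref{rem-normalization}, this is an isomorphism outside subsets of codimension at least two. Both spaces are $S_2$, so it is an isomorphism. This proves uniqueness.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-polarized}]
Normalization takes objects of type (1) to objects of type (2). It is injective by the uniqueness in Theorem \ref{thm-gluing}.

Take an object of type (2), with structure morphism $\bar\pi$. Each $\tau$-class lies in a fiber of $\bar\pi$. Over a small open set $U\subset Y$, choose the divisors $\bar\Delta_j$ of Lemma \ref{lem-rational}. The sections given by Lemma \ref{lem-sections} for $\bar\Delta_1$ define a morphism
\[
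\Phi\colon\bar\pi^{-1}(U)\to\mathbb P^M\times U .
\]
It is finite by relative ampleness. The residues of the sections are $\tau$-invariant, so $\Phi\circ n\circ\tau=\Phi\circ n$. Hence each $\tau$-class over $U$ lies in a fiber of $\Phi$, and is finite.

Theorem \ref{thm-gluing} now gives a semi-log canonical pair $(X,\Delta)$. By \eqref{eq-functions}, $\bar\pi$ descends to a morphism $X\to Y$, which is proper. Applying Theorem \ref{thm-gluing} to each $\bar\Delta_j$, we see that $K_X+\nu_*\bar\Delta_j$ is $\mathbb Q$-Cartier over $U$. It is relatively ample, because its pull-back by the finite surjection $\nu$ is relatively ample. Therefore $K_X+\Delta$ is relatively ample.
\end{proof}

\section{Semi-log canonical modifications}\label{sec5}

In this section we prove Theorem \ref{thm-modification}. The different of a pair that is not log canonical may have coefficients greater than one. We therefore use a form of log canonical modification that allows such coefficients (cf.~\cite{fujino-hashizume}).

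\begin{defn}\label{def-model}
Let $V$ be normal, and let $B\ge0$ with $K_V+B$ $\mathbb R$-Cartier. An \emph{lc modification} of $(V,B)$ is a proper bimeromorphic morphism $g\colon V'\to V$ together with a log canonical pair $(V',B')$ such that
\[
K_{V'}+B'=g^*(K_V+B)-G,
\]
where $G\ge0$, $\Supp G\subset\lfloor B'\rfloor$, and $-G$ is relatively ample.
\end{defn}

\begin{lem}\label{lem-model}
An lc modification is unique if it exists. It is an isomorphism with $G=0$ over the log canonical locus. If $B$ is a boundary, then it exists, and $B'$ is the sum of $g^{-1}_*B$ and all $g$-exceptional prime divisors.
\end{lem}

\begin{proof}
Let $(V_i,B_i)$, with divisors $G_i$, be lc modifications for $i=1,2$. Let $W$ be the normalized graph of $V_1\dashrightarrow V_2$, with projections $p_i$. Put $F:=p_1^*G_1-p_2^*G_2$. Then $-F$ is $p_2$-nef.

Let $E$ be a prime divisor on $V_2$. If $E\not\subset\Supp G_2$, then $\mult_EF\ge0$. If $E\subset\Supp G_2$, then
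\[
\mult_EF=a(E,V_1,B_1)-a(E,V_2,B_2)=a(E,V_1,B_1)+1\ge0 .
\]
So $p_{2*}F\ge0$, and the negativity lemma gives $F\ge0$. By symmetry, $F=0$. The divisor $-p_1^*G_1-p_2^*G_2$ is therefore ample over $V$ and trivial on the fibers of each $p_i$. Thus each $p_i$ is finite and bimeromorphic, hence an isomorphism. This proves uniqueness. Over the log canonical locus the identity is an lc modification, which gives the second assertion.

Assume that $B$ is a boundary. Locally on $V$, take $(Z,B_Z)$ and $G$ as in Theorem \ref{thm-dlt}. Let $h\colon Z\to V'$ be the contraction over $V$ defined by $-G$. Then $G=h^*h_*G$, so $(V',h_*B_Z)$ is crepant to $(Z,B_Z)$. It is an lc modification with the stated boundary. By uniqueness, these local modifications patch together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-modification}]
Let $(\bar X,\bar D+\bar\Delta)$ be the normalization of $(X,\Delta)$, and put $d:=\dim X$. By Remark \ref{rem-normalization}, we have an involution $\tau$ of $(D^\nu,\Theta)$ over $X$. Let
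\[
\bar g\colon(V,D_V+\Delta_V)\to(\bar X,\bar D+\bar\Delta)
\]
be the lc modification, where $D_V$ is the strict transform of $\bar D$. Let $G$ be its divisor from Definition \ref{def-model}. The pair $(\bar X,\bar D+\bar\Delta)$ is log canonical at general points of $\bar D$. So $G$ and $D_V$ have no common component.

Let $T$ be the normalization of $D_V$, with different $\Theta_T$, and let $g_T\colon T\to D^\nu$ be the induced bimeromorphic morphism. Then $(T,\Theta_T)$ is log canonical, and
\[
K_T+\Theta_T=g_T^*(K_{D^\nu}+\Theta)-G|_T .
\]
Here $G|_T\ge0$, and $-G|_T$ is ample over $D^\nu$.

The components of $D_V$ and of $G$ are log canonical centers. Hence $D_V\cap\Supp G$ is a union of log canonical centers, and it lies in $V_{\le d-2}$. The proof of Lemma \ref{lem-strata} does not use the involution, so it gives $\Supp G|_T\subset T_{\le d-2}$. A component of $G|_T$ has dimension $d-2$. It is therefore a log canonical center of $(T,\Theta_T)$, and has coefficient one in $\Theta_T$. Thus $(T,\Theta_T)$ is the lc modification of $(D^\nu,\Theta)$.

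By the uniqueness in Lemma \ref{lem-model}, $\tau$ lifts to an involution $\tau_V$ of $(T,\Theta_T)$. So $(V,D_V+\Delta_V,\tau_V)$ is a gluing datum, proper over $X$. Its log canonical divisor is the pull-back of $K_X+\Delta$ minus $G$, and is ample over $X$.

Theorem \ref{thm-polarized}, with $Y=X$, gives a semi-log canonical pair $(X',\Delta')$ and a proper morphism $g\colon X'\to X$ satisfying (ii). The description of $\Delta'$ in (i) follows from Lemma \ref{lem-model}. Over the semi-log canonical locus of $(X,\Delta)$, the gluing datum has not changed. Hence $g$ is an isomorphism there, by the uniqueness in Theorem \ref{thm-gluing}. This gives (iii) and shows that $g$ is bimeromorphic.
\end{proof}

\section{Supplementary comments}\label{sec6}

Condition (iii) of Theorem \ref{thm-gluing} is vacuous for purely log terminal pairs. Every gluing datum on such a pair therefore comes from a semi-log canonical pair. Once there are centers of codimension two, the condition is a real restriction. The following is an analytic form of an example in \cite[Chapter 5]{kollar}.

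\begin{ex}
Let $M$ be a connected complex manifold, and let $\alpha$ be an automorphism of $M$. Put $\bar X:=\mathbb C^2\times M$, $\bar D:=\{xy=0\}$, and $\bar\Delta:=0$. Let $\tau$ exchange the two components of $D^\nu$ by
\[
(t,0,z)\longleftrightarrow(0,t,\alpha(z)).
\]
This is a gluing datum. Its only center of codimension at least two is $\{0\}\times M$, and the $\tau$-classes there are the orbits of $\alpha$.

If $\alpha$ has infinite order, then its periodic points lie in a countable union of proper analytic subsets of $M$. Hence the semi-log canonical pair exists if and only if $\alpha$ has finite order. Taking $M$ to be a disc and $\alpha$ an irrational rotation shows that finiteness of a single class does not suffice for gluing near that class.
\end{ex}

\begin{thebibliography}{99}

\bibitem{baily-borel} W.~L.~Baily, Jr., A.~Borel, Compactification of arithmetic quotients of bounded symmetric domains, Ann. of Math. (2) \textbf{84} (1966), 442--528.

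\bibitem{bs} C.~B\u anic\u a, O.~St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{cartan} H.~Cartan, Quotients of complex analytic spaces, in \emph{Contributions to function theory}, Tata Institute, Bombay, 1960, 1--15.

\bibitem{das} S.~Das, Abundance for semi log canonical compact K\"ahler threefolds, arXiv:2604.28085.

\bibitem{fujino-abundance} O.~Fujino, Abundance theorem for semi log canonical threefolds, Duke Math. J. \textbf{102} (2000), 513--532.

\bibitem{fujino-mmp} O.~Fujino, Minimal model program for projective morphisms between complex analytic spaces, arXiv:2201.11315.

\bibitem{fujino-cone} O.~Fujino, \emph{Cone and contraction theorem for projective morphisms between complex analytic spaces}, MSJ Memoirs \textbf{42}, 2024.

\bibitem{fujino-finiteness} O.~Fujino, On finiteness of relative log pluricanonical representations, arXiv:2506.00760, version of July 29, 2026.

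\bibitem{fujino-hashizume} O.~Fujino, K.~Hashizume, Existence of log canonical modifications and its applications, Eur. J. Math. \textbf{9} (2023).

\bibitem{grauert-remmert} H.~Grauert, R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem{hacon-xu} C.~D.~Hacon, C.~Xu, On finiteness of B-representations and semi-log canonical abundance, Adv. Stud. Pure Math. \textbf{70} (2016), 361--377.

\bibitem{hashizume} K.~Hashizume, Full termination of MMP for klt pairs with big boundaries, arXiv:2609.33679.

\bibitem{kollar} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics \textbf{200}, 2013.

\bibitem{landi} A.~Landi, Semi-log canonical minimal model program for projective morphisms between complex analytic spaces, arXiv:2611.15899.

\bibitem{odaka-xu} Y.~Odaka, C.~Xu, Log-canonical models of singular pairs and its applications, Math. Res. Lett. \textbf{19} (2012), 325--334.

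\bibitem{openai} OpenAI, Log abundance in characteristic zero, preprint, September 24, 2026.

\end{thebibliography}

\end{document}
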